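\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Koszulity of preprojective algebras]
{Koszulity of preprojective algebras by a weighted dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of
Etingof and Eu \cite{EE}: over an arbitrary field, the preprojective
algebra $\Pi_Q$ of a connected non-Dynkin quiver $Q$ is Koszul, with
Hilbert series $(1-Ct+t^2)^{-1}$. Here $C$ denotes the adjacency
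matrix of the doubled quiver, and $Q$ may have loops, multiple edges
and oriented cycles.

The same argument proves the two companion theorems of \cite{EE}. One
concerns the partial preprojective algebras $\Pi_{Q,J}$, in which the
relations at a nonempty set $J$ of vertices are omitted. The other
concerns the modified algebras of \cite{K}, in which the relations
have arbitrary nonzero coefficients.

The proof rests on one inequality. Give the vertices positive weights
$w$ such that $Cw\ge 2w$ outside $J$, and count dimensions with these
weights. Then multiplying a homogeneous subspace supported outside $J$
by the arrows cannot decrease its dimension
(Proposition \ref{growth}). This takes a few lines to prove, by
induction on the degree, and it makes the Koszul complex exact.

Several proofs are known. Before \cite{EE}, most cases had been
treated using representations of quivers \cite{MV,BBK} or tensor
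categories \cite{MOV,O}. The proof in \cite{EE} degenerates the
algebra to a free product and uses the Golod--Shafarevich inequality
to reduce to star-shaped and extended Dynkin quivers. The latter
require the McKay correspondence and, in positive characteristic, the
theorem that $\Pi_Q$ is prime Noetherian of Gelfand--Kirillov
dimension $2$. For acyclic $Q$, Minamoto \cite{M} gives a short
derivation from the fact that the inverse Auslander--Reiten translates
of $kQ$ in the derived category are all modules. Hubery \cite{H}
treats all non-Dynkin quivers, and more general hereditary tensor
algebras, by extending to graded modules the vanishing of maps from
preinjective to preprojective modules. The proof below uses no
representation theory and no reduction to special quivers, and the
characteristic plays no role in it.

Some of its ingredients are familiar. The reduction to injectivity of
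the first map in the Koszul complex is standard, and Reyes and
Rogalski \cite[Section 7]{RR} relate this injectivity to the vanishing
of the socle; see \cite{Z} for algebras with one vertex. Induction on
the degree is used to prove such an injectivity statement for
noncommutative projective lines in \cite{CN}. The weights are
Vinberg's subadditive functions \cite{HPR} with the inequality
reversed. What appears to be new is to run the induction on the
inequality of Proposition \ref{growth}, for all subspaces at once.

\section{Preliminaries}

We fix notation and recall two classical facts about matrices.

\subsection{Hilbert series and weighted dimension}

Fix a field $k$ and a finite set $I$, and let
$R=\bigoplus_{i\in I}ke_i$, where the $e_i$ are orthogonal
idempotents. All tensor products are taken over $R$. The
\emph{Hilbert series} of a graded $R$-bimodule
$M=\bigoplus_{n\ge0}M[n]$ with finite dimensional components is the
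matrix $h_M(t)$ given by
\[
h_M(t)_{ij}=\sum_{n\ge 0}\dim(e_iM[n]e_j)\,t^n .
\]
We put $M[-1]=0$.

\begin{definition}
Given positive real numbers $w_i$, $i\in I$, the \emph{weighted
dimension} of a finite dimensional right $R$-module $U$ is
\[
|U|=\sum_{i\in I}w_i\dim (Ue_i).
\]
\end{definition}

Weighted dimension is additive in short exact sequences, and $|U|>0$
if $U\ne0$.

\subsection{Koszul algebras}

A graded algebra $A=\bigoplus_{n\ge0}A[n]$ with $A[0]=R$ is
\emph{Koszul} if $\Tor^A_p(R,R)$ lies in degree $p$ for every $p$.
This holds whenever the left $A$-module $R$ has a graded projective
resolution whose $p$-th term $P_p$ is generated in degree $p$, since
then $R\otimes_AP_p$ already lies in degree $p$.

\subsection{Adjacency matrices}\label{classical}

Let $C$ be the adjacency matrix of a finite connected graph, each loop
contributing $2$ to the diagonal. We use the following facts.
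\begin{enumerate}
\item[(a)] The matrix $2-C$ is positive definite if and only if the
graph is Dynkin, that is, of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$
(see \cite[\S2]{BGP}).
\item[(b)] (Perron--Frobenius) The largest eigenvalue of $C$ has an
eigenvector with strictly positive entries (see \cite[\S2.2]{BH}).
\end{enumerate}
They serve only to produce the weights, which can also be written
down by hand (Remark \ref{explicit}).

\section{Hilbert series of preprojective algebras}

\subsection{Partial preprojective algebras}

Let $Q$ be a finite quiver on the vertex set $I$. Its double $\bar Q$
has a reverse arrow $a^*$ for each $a\in Q$. For $a\in Q$ put
$(a^*)^*=a$, $\epsilon_a=1$ and $\epsilon_{a^*}=-1$. Let $V$ be the
span of the arrows of $\bar Q$. It is an $R$-bimodule, with
$a=e_{h(a)}ae_{t(a)}$ for an arrow with head $h(a)$ and tail $t(a)$.
The path algebra $k\bar Q$ is the tensor algebra of $V$ over $R$, and
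$C_{ij}=\dim(e_iVe_j)$ is the adjacency matrix of the graph
underlying $Q$.

Fix $J\subset I$ and put $e=\sum_{i\notin J}e_i$. Let $D_J$ be the
diagonal matrix with entries $1$ outside $J$ and $0$ on $J$.

\begin{definition}
The \emph{partial preprojective algebra} is
\[
\Pi_{Q,J}=k\bar Q/(\rho),\qquad
\rho=\sum_{a\in\bar Q,\ h(a)\notin J}\epsilon_a\,aa^*,
\]
graded by path length. The \emph{preprojective algebra} is
$\Pi_Q=\Pi_{Q,\emptyset}$.
\end{definition}

Write $A=\Pi_{Q,J}$. Let $\mu:A\otimes V\to A$ be the multiplication
map, and define
\[
\partial:Ae\to A\otimes V,\qquad
\partial(x)=\sum_{a\in\bar Q}\epsilon_a\,xa\otimes a^* .
\]
Both maps are left $A$-linear and right $R$-linear.

\begin{lemma}\label{complex}
{\rm (i)} For every $n\ge0$ the following sequence is exact:
\[
A[n-1]e\xrightarrow{\ \partial\ }A[n]\otimes V
\xrightarrow{\ \mu\ }A[n+1]\longrightarrow0 .
\]

{\rm (ii)} Let $U\subset A$ be a right $R$-submodule and $x\in Ae$.
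Then $\partial(x)\in U\otimes V$ if and only if $xV\subset U$.
\end{lemma}

\begin{proof}
(i) Let $T=k\bar Q$. Since $T=R\oplus TV$ and $\rho R=R\rho$, we have
$(\rho)=T\rho+(\rho)V$. The quotient of $TV=T\otimes V$ by $(\rho)V$
is $A\otimes V$. Hence $\ker\mu$ is the image of $T\rho$ in
$A\otimes V$, which is $\partial(Ae)$. Surjectivity is clear.

(ii) We have $A\otimes V=\bigoplus_{a\in\bar Q}Ae_{t(a)}\otimes a^*$,
and likewise with $U$ in place of $A$. The coordinates of
$\partial(x)$ in this decomposition are the elements $\epsilon_axa$,
and $\epsilon_a\neq0$.
\end{proof}

\subsection{The weights}

From now on $Q$ is connected, and either $J\neq\emptyset$ or $Q$ is
non-Dynkin. These hypotheses enter only through the next lemma.

\begin{lemma}\label{weights}
There are real numbers $w_i>0$, $i\in I$, such that
$\sum_jC_{ij}w_j\ge2w_i$ for all $i\notin J$.
\end{lemma}

\begin{proof}
If $J\ne\emptyset$, take $w_i=2^{-\dist(i,J)}$, where $\dist$ is the
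distance in the underlying graph. Then each $i\notin J$ has a neighbor
of weight $2w_i$. If $J=\emptyset$, the largest eigenvalue of $C$ is
at least $2$ by \ref{classical}(a), and we take for $w$ the
eigenvector given by \ref{classical}(b).
\end{proof}

\begin{remark}\label{explicit}
Here are weights for $J=\emptyset$ that avoid both facts of
\ref{classical}. If the underlying graph has a cycle (possibly a loop
or a double edge), let $S$ be that cycle. If it is a tree, let $S$ be
a vertex of valency at least $4$, or a path joining two vertices of
valency $3$. In each case $w_i=2^{-\dist(i,S)}$ works. The only
non-Dynkin graphs with no such $S$ are the stars with three arms of
$p_1-1$, $p_2-1$, $p_3-1$ edges, where $\sum_m1/p_m\le1$. For these,
give weight $1-s/p_m$ to the vertex of the $m$-th arm at distance
$s\ge0$ from the center.
\end{remark}

\subsection{The growth inequality}

Fix weights as in Lemma \ref{weights}. If $U$ is a finite dimensional
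right $R$-module with $U=Ue$, then
\begin{equation}\label{doubling}
|U\otimes V|=\sum_{i\notin J}\dim(Ue_i)\sum_jC_{ij}w_j\ \ge\ 2|U| .
\end{equation}

\begin{proposition}\label{growth}
Every right $R$-submodule $U\subset A[n]e$ satisfies $|UV|\ge|U|$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=-1$. For
$n\ge0$, consider the right $R$-module
\[
W=\{x\in A[n-1]e\ :\ xV\subset U\}.
\]
By Lemma \ref{complex}, the kernel of the surjection
$\mu:U\otimes V\to UV$ is $\partial(W)$. The induction hypothesis and
the inclusion $WV\subset U$ give
\[
|\partial(W)|\le|W|\le|WV|\le|U| .
\]
Hence, by \eqref{doubling},
\[
|UV|=|U\otimes V|-|\partial(W)|\ge2|U|-|U|=|U|. \qedhere
\]
\end{proof}

\subsection{Main results}

The following statement combines Theorems 3.4.1 and 3.4.2 of
\cite{EE}.

\begin{theorem}\label{main}
Let $k$ be any field, $Q$ a connected quiver, and $J\subset I$.
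Suppose that $J\neq\emptyset$ or that $Q$ is non-Dynkin. Then
$\Pi_{Q,J}$ is Koszul, and
\[
h_{\Pi_{Q,J}}(t)=\frac{1}{1-Ct+D_Jt^2}.
\]
In particular, for non-Dynkin $Q$ the algebra $\Pi_Q$ is Koszul and
$h_{\Pi_Q}(t)=(1-Ct+t^2)^{-1}$.
\end{theorem}

\begin{proof}
Let $K$ be the kernel of $\partial$ on $A[n]e$.
Lemma \ref{complex}(ii) with $U=0$ gives $KV=0$, so $K=0$ by
Proposition \ref{growth}. Together with Lemma \ref{complex}(i), this
shows that
\[
0\longrightarrow Ae\xrightarrow{\ \partial\ }A\otimes V
\xrightarrow{\ \mu\ }A\longrightarrow R\longrightarrow0
\]
is exact. Place the generator $e$ of $Ae$ in degree $2$, so that the
maps preserve degrees. Then $A$, $A\otimes V$ and $Ae$ are projective
left $A$-modules generated in degrees $0$, $1$ and $2$, so $A$ is
Koszul. The alternating sum of the Hilbert series gives
$h_A(t)(1-Ct+D_Jt^2)=1$.
\end{proof}

\subsection{Modified preprojective algebras}

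Choose a scalar $\gamma_a\in k^\times$ for each $a\in\bar Q$. The
\emph{modified partial preprojective algebra} $\Pi^\gamma_{Q,J}$ of
\cite{K,EE} is obtained by replacing $\epsilon_a$ with
$\gamma_a\epsilon_a$ in the definition of $\rho$.

\begin{theorem}
Theorem \ref{main} remains true for $\Pi_{Q,J}^\gamma$, for every
$\gamma$.
\end{theorem}

\begin{proof}
The only property of the scalars $\epsilon_a$ used above is that they
are nonzero.
\end{proof}

\begin{remark}
The argument also applies to quivers that are not doubles. Let $V$ be
the span of the arrows of a strongly connected finite quiver $\Gamma$,
and suppose that $C=(\dim e_iVe_j)$ has spectral radius at least $2$.
Let $\sigma$ be a permutation of the vertices and $\tau$ a linear
automorphism of $V$ with $\tau(e_iVe_j)=e_jVe_{\sigma(i)}$. Put
\[
\rho=\sum_aa\,\tau(a),\qquad A=k\Gamma/(\rho),\qquad e=1,\qquad
\partial(x)=\sum_axa\otimes\tau(a).
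\]
Lemma \ref{complex} holds with the same proof, the $\tau(a)$ being a
basis of $V$. The one change is that
$\partial(xe_i)=\partial(x)e_{\sigma(i)}$. Applying $\tau$ twice shows
that $C_{\sigma(i)\sigma(j)}=C_{ij}$. By the Perron--Frobenius theorem
for irreducible matrices, $C$ has a unique positive eigenvector $w$
with sum $1$, and its eigenvalue is the spectral radius. Thus
$Cw\ge2w$ and $w_{\sigma(i)}=w_i$, so we still have
$|\partial(W)|\le|W|$ in the proof of Proposition \ref{growth}. As
before, $A$ is Koszul, and $h_A(t)=(1-Ct+Pt^2)^{-1}$ with
$P_{ij}=\delta_{\sigma(i),j}$. By \cite[Lemma 7.6]{RR}, this formula
holds exactly when $A$ is twisted Calabi--Yau of dimension $2$. This
gives, for strongly connected quivers, the statement conjectured at
the end of the introduction to \cite{RR}.
\end{remark}

\end{document}
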